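\documentclass[leqno,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbf{E}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\nn}{\mathfrak{n}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\1}{\mathbf{1}}

\title{\bf Cauchy fluctuations in the Seneta--Heyde scaling\\ for homogeneous fragmentations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kyprianou and Madaule proved that the critical additive martingale of a homogeneous fragmentation, multiplied by $\sqrt t$, converges in probability to a multiple of the limit of the derivative martingale. We find the next term, with no further assumption on the dislocation measure. The error is of exact order $t^{-1/2}$. Once rescaled, it converges in law to the derivative martingale limit times an independent Cauchy variable with explicit parameters. We also obtain $1$-stable fluctuations for a class of functionals of the critical Gibbs measure. The proof applies to non-arithmetic branching random walks under a third moment and an $L\log^3L$ condition, and to branching Brownian motion under an $L\log^3L$ condition. The Cauchy limit was previously known only for branching Brownian motion with finite offspring variance.
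\end{abstract}

\tableofcontents

\section{Introduction}

On a logarithmic scale, the masses in a homogeneous fragmentation behave like the particles of a branching random walk. The two models share a family of additive martingales, and in both there is a critical parameter at which the martingale limit first vanishes. The Seneta--Heyde problem is to renormalise the martingale at this parameter.

A\"id\'ekon and Shi \cite{AS} solved the problem for branching random walks: the right factor is the square root of time, and the limit is a multiple of the limit of the derivative martingale. Kyprianou and Madaule \cite{KM} proved the corresponding theorem for fragmentations. A shorter proof for branching random walks is given in \cite{BM}, and a functional version in \cite{Mad}. The convergence holds in probability but not almost surely \cite{AS,Hu}.

Less is known about the error in this convergence. For branching Brownian motion whose offspring number $L$ has a finite second moment, Maillard and Pain \cite{MP2} proved that the error is asymptotically Cauchy, confirming a prediction of Mueller and Munier \cite{MM}; see \cite{CP} for a recent application. They expected $\E[L\log_+^3L]<\infty$ to suffice. For branching random walks, the fluctuations of the \emph{derivative} martingale were found in \cite{BIM,HRS}, following \cite{MP1}. For the additive martingale, the best result we know of is that of Hou, Ren and Song \cite{HRS}. Under an additional exponential moment, they bound the error at time $n$ by $n^{-\delta}$ for an unspecified $\delta>0$.

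Our objective is to identify the order and the limit law of the error for all the fragmentations considered in \cite{KM}. The argument also does this for general branching random walks (Theorem \ref{thm:brw}), and for branching Brownian motion under $\E[L\log^3_+L]<\infty$ (Theorem \ref{thm:bbm}).

The form of the limit, and the fact that the fluctuations are caused by particles reaching the level $\frac12\log n$, come from \cite{MP1,MP2}. The proof in \cite{MP2} is a multiscale bootstrap based on killed Brownian motion. We use instead a single martingale, built from a smoothed odd extension of the test function and the \emph{unkilled} random walk. Near the level $\frac12\log n$ its kernel is almost affine. A concentration estimate then allows us to replace its increments by those of the derivative and additive martingales, which are understood.

Section \ref{sec:not} fixes the notation and Section \ref{sec:main} states the results for fragmentations. Section \ref{sec:tech} reduces them to a statement in discrete time, which is proved in Section \ref{sec:proofs}. Section \ref{sec:other} draws the consequences for branching random walks and branching Brownian motion. The Appendix contains random walk estimates and two analytic lemmas.

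\section{Notations and definitions}\label{sec:not}

We use the setting of \cite{KM}, and refer to \cite{Ber} for the construction of the process. Let $\mathcal S=\{\mathbf s: s_1\ge s_2\ge\dots\ge0,\ \sum_i s_i\le1\}$, and let $\nu\neq0$ be a measure on $\mathcal S$ with
\[
\nu(s_2=0)=0,\qquad \int_{\mathcal S}(1-s_1)\,\nu(d\mathbf s)<\infty .
\]
Let $X(t)=(X_1(t),X_2(t),\dots)$ be the ranked homogeneous fragmentation with dislocation measure $\nu$ and no erosion, started from a unit mass. It is continuous in probability. Given the past, the fragments present at a given time evolve as independent rescaled copies of $X$. The measure $\nu$ may be infinite and need not conserve mass.

Put $\underline p=\inf\{p>-1:\int\sum_{i\ge2}s_i^{1+p}\,\nu(d\mathbf s)<\infty\}$. For $q>\underline p$,
\begin{equation}\label{Phi}
\E\sum_iX_i(t)^{1+q}=\ee^{-t\Phi(q)},\qquad \Phi(q)=\int_{\mathcal S}\Big(1-\sum_is_i^{1+q}\Big)\nu(d\mathbf s).
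\end{equation}
Sums always run over fragments of positive mass. Our only assumption is that the critical parameter exists:
\begin{equation}\label{crit}
\Phi(\bar p)=(1+\bar p)\Phi'(\bar p)\quad\text{for some }\bar p>\underline p .
\end{equation}
Set $\sigma^2=-\Phi''(\bar p)\in(0,\infty)$ and $Z_i(t)=-\log X_i(t)-t\Phi'(\bar p)$. The critical additive and derivative martingales are
\[
W(t,\bar p)=\sum_i\ee^{-(1+\bar p)Z_i(t)},\qquad M'(t)=\sum_iZ_i(t)\,\ee^{-(1+\bar p)Z_i(t)} .
\]
Almost surely, $W(t,\bar p)\to0$ and $M'(t)\to M'(\infty)\in(0,\infty)$; see \cite{BR,MS}. The main theorem of \cite{KM} states that
\begin{equation}\label{KMthm}
\sqrt t\,W(t,\bar p)\longrightarrow\sqrt{\frac2{\pi\sigma^2}}\,M'(\infty)\qquad\text{in probability.}
\end{equation}

\section{Main results}\label{sec:main}

Our first result gives the second order term in \eqref{KMthm}.

\begin{theorem}\label{thm:cauchy}
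Assume \eqref{crit}. As $t\to\infty$,
\[
\sqrt t\left(\sqrt t\,W(t,\bar p)-\sqrt{\frac2{\pi\sigma^2}}\,M'(\infty)\right)\longrightarrow\frac{2M'(\infty)}{(1+\bar p)\sigma^2}\left(\mathsf C+\frac{\log2}\pi\right)\qquad\text{in law},
\]
where $\mathsf C$ has density $1/(\pi(1+x^2))$ and is independent of the fragmentation. The convergence holds jointly with any random variable determined by the fragmentation.
\end{theorem}

This is a special case of a result on the distribution of the $Z_i(t)$ at scale $\sqrt t$. To state it, write
\[
V_i(t)=(1+\bar p)Z_i(t),\quad N_t=(1+\bar p)\sigma\sqrt t,\quad D_\infty=(1+\bar p)M'(\infty),\quad \varkappa=(1+\bar p)\frac{\Phi'''(\bar p)}{\sigma^2}.
\]
For $\beta\in(0,1)$ and $g\in C^2(0,\infty)$, let
\[
w(y)=y^\beta+y^{-\beta},\qquad \|g\|_\beta=\max_{j=0,1,2}\ \sup_{y>0}\frac{y^j|g^{(j)}(y)|}{w(y)} .
\]
Let $\mathcal T$ be the vector space of functions $f(y)=\alpha y+f_0(y)$ on $(0,\infty)$, where $\alpha\in\R$ and $\|f_0\|_\beta<\infty$ for some $\beta\in(0,1)$. It contains $y^s$ for $-1<s\le1$. We extend these functions by $0$ on $(-\infty,0]$. Define
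\[
G_t(f)=N_t\sum_i\ee^{-V_i(t)}f\Big(\frac{V_i(t)}{N_t}\Big),\qquad \rho(f)=\sqrt{\frac2\pi}\int_0^\infty f(y)\,y\,\ee^{-y^2/2}\,dy,
\]
\begin{equation}\label{Sigma}
\Sigma_t(f)=N_t\big(G_t(f)-\rho(f)D_\infty\big)-\rho(f')D_\infty\log N_t .
\end{equation}
The limit law of $\Sigma_t(f)$ is built from the following objects, where $r,s>0$ and $\theta\in\R$:
\[
\ell_f(s)=s^{-1/2}\rho\big(f(\sqrt s\,\cdot)\big),\qquad \lambda_f(r)=\ell_f(1-r)\1_{\{r<1\}}-\ell_f(1),
\]
\[
\nn(dr)=\frac{dr}{\sqrt{2\pi}\,r^{3/2}},\qquad \psi(\theta)=\frac\pi2|\theta|+\ii\theta\log|\theta|-\ii\mu\theta .
\]
Here $\psi(0)=0$, and $\mu=1-\gamma+\lim_{x\to\infty}(\E[D_\infty;D_\infty\le x]-\log x)$ with $\gamma$ Euler's constant. The limit exists by \eqref{tail} and Lemma \ref{lem:skel} below.

\begin{theorem}\label{thm:gen}
Assume \eqref{crit} and let $f\in\mathcal T$. For every $\theta\in\R$ and every bounded random variable $\Gamma$,
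\begin{equation}\label{conv}
\lim_{t\to\infty}\E\big[\Gamma\,\ee^{\ii\theta\Sigma_t(f)}\big]=\E\big[\Gamma\,\ee^{-D_\infty\Psi_f(\theta)}\big],
\end{equation}
where
\begin{equation}\label{Psi}
\Psi_f(\theta)=\int_0^\infty\psi\big(\theta\lambda_f(r)\big)\,\nn(dr)-\ii\theta\,\frac\varkappa6\,\rho\big(y\mapsto yf''(y)\big).
\end{equation}
\end{theorem}

Given the fragmentation, the limit is therefore $1$-stable. As $\Sigma_t$ is linear, the convergence holds jointly for finitely many test functions. Taking $f(y)=yF(y)\in\mathcal T$ gives the second order term in \cite[Theorem 3.2]{KM} for functionals $F$ of the endpoint of the path. The integral in \eqref{Psi} is the one found in \cite{MP2}. The last term, which comes from the third cumulant, is absent in the Brownian case. Neither $\mu$ nor $\varkappa$ appears in Theorem \ref{thm:cauchy}.

\section{Technical considerations for fragmentation processes}\label{sec:tech}

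\subsection{Branching random walks and the many-to-one lemma}

Let $(V(u))$ be a branching random walk started from $0$, in which a particle may have infinitely many children. We write $|u|$ for the generation of $u$, $u_i$ for its ancestor in generation $i$, and $(\F_n)$ for the natural filtration. Let
\[
W_n=\sum_{|u|=n}\ee^{-V(u)},\qquad D_n=\sum_{|u|=n}V(u)\ee^{-V(u)},\qquad \widetilde W_1=\sum_{|u|=1}V(u)_+\ee^{-V(u)}.
\]
When $\E W_1=1$, the many-to-one lemma provides a random walk $(S_n)$ with $S_0=0$ such that, for measurable $g\ge0$,
\begin{equation}\label{mto}
\E\sum_{|u|=n}\ee^{-V(u)}g\big(V(u_1),\dots,V(u_n)\big)=\E\,g(S_1,\dots,S_n).
\end{equation}
We shall work under three conditions.
\begin{itemize}
\item[(B1)] $\E W_1=1$, $\E S_1=0$, $\E S_1^2>0$ and $\E|S_1|^3<\infty$.
\item[(B2)] $\E\big[W_1\log_+^3W_1+\widetilde W_1\log_+^2\widetilde W_1\big]<\infty$.
\item[(B3)] There is no $d>0$ such that $S_1\in d\mathbb Z$ almost surely.
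\end{itemize}
Under (B1) the mean number of children is $\E\,\ee^{S_1}>1$. We use the following known results, all valid under (B1)--(B3).

First, $D_n$ converges almost surely to a non-trivial limit $D_\infty\ge0$, and
\begin{equation}\label{fixed}
D_\infty=\sum_{|u|=n}\ee^{-V(u)}D_\infty^{(u)},
\end{equation}
where, given $\F_n$, the $D^{(u)}_\infty$ are independent copies of $D_\infty$ \cite{BK,Aid}. Second,
\begin{equation}\label{SH}
\sqrt{n\,\E S_1^2}\;W_n\longrightarrow\sqrt{2/\pi}\,D_\infty\qquad\text{in probability};
\end{equation}
see \cite{AS}, and \cite[Theorem 1.1]{BM} where infinitely many children are explicitly allowed. Third, by \cite[Theorem 2.2 and Remark 2.3(2)]{BIM}, there is $c_*\in\R$ such that, as $x\to\infty$,
\begin{equation}\label{tail}
\E[D_\infty;D_\infty\le x]=\log x+c_*+o(1),\qquad x\,\P(D_\infty>x)\to1 .
\end{equation}
Finally, the maximal inequality for $(W_n)$ gives
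\begin{equation}\label{globalmin}
\P\big(\inf\nolimits_uV(u)<-a\big)\le\ee^{-a},\qquad a>0.
\end{equation}

\subsection{The discrete skeletons}

As in \cite{BR}, we observe the fragmentation at the times $n\delta$, for a fixed $\delta>0$. The points $V_i(n\delta)$ then form a branching random walk, which we call the $\delta$-skeleton. Its derivative martingale converges to $(1+\bar p)M'(\infty)$.

\begin{lemma}\label{lem:skel}
Assume \eqref{crit}. For all $\delta>0$ outside a countable set, the $\delta$-skeleton satisfies (B1)--(B3). Moreover $n\E S_1^2=N_{n\delta}^2$ and $\E S_1^3/\E S_1^2=\varkappa$.
\end{lemma}

\begin{proof}
By \eqref{Phi} and \eqref{crit}, for $z\ge0$ and also for $z<0$ close to $0$,
\begin{equation}\label{lap}
\log\E\sum_i\ee^{-(1+z)V_i(\delta)}=\delta\big[(1+z)\Phi(\bar p)-\Phi\big(\bar p+z(1+\bar p)\big)\big].
\end{equation}
Thus $\E W_1=1$, and the left side is $\log\E\,\ee^{-zS_1}$. Differentiating at $z=0$ gives (B1) and the two identities.

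For (B2) we use the convexity argument of \cite[Section 4.2]{KM}. Choose $q\in(\underline p,\bar p)$ and $r>1$ with $rq>\underline p$. Then $W_1+\widetilde W_1\le C\sum_iX_i(\delta)^{1+q}$. Since $\sum_iX_i(\delta)\le1$, Jensen's inequality gives $(\sum_iX_i(\delta)^{1+q})^r\le\sum_iX_i(\delta)^{1+rq}$, and this is integrable.

For (B3), let $\Pi=\int\sum_is_i^{1+\bar p}\,\delta_{-(1+\bar p)\log s_i}\,\nu(d\mathbf s)$, a non-zero measure on $(0,\infty)$. By \eqref{lap}, $S_1+\delta\Phi(\bar p)$ is the value at time $\delta$ of a driftless subordinator with L\'evy measure $\Pi$. Hence
\[
\E\,\ee^{\ii\theta S_1}=\exp\Big(-\ii\theta\delta\Phi(\bar p)-\delta\int(1-\ee^{\ii\theta x})\,\Pi(dx)\Big).
\]
Fix $x_0>0$ in the support of $\Pi$. Suppose that $S_1\in d\mathbb Z$ almost surely, and take $\theta=2\pi/d$. The modulus of the right side shows that $\Pi$ is carried by $d\mathbb Z$, so $x_0\in d\mathbb Z$. Its argument then shows that $\delta\Phi(\bar p)\in d\mathbb Z$. So $\delta\Phi(\bar p)/x_0$ is rational. Since $\Phi(\bar p)=(1+\bar p)\Phi'(\bar p)>0$, this happens for only countably many $\delta$.
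\end{proof}

\subsection{Return to continuous time}

\begin{lemma}\label{lem:cont}
Fix $f$, $\theta$ and $\Gamma$. If \eqref{conv} holds along $t=n\delta$ for all $\delta>0$ outside a countable set, then it holds as $t\to\infty$.
\end{lemma}

\begin{proof}
Define $\bar\Sigma_t$ like $\Sigma_t(f)$, but with the $i$-th term of $G_t(f)$ multiplied by $1\wedge(V_i(t)-1)_+$. The two variables agree when $W(t,\bar p)\le\ee^{-2}$, so it is enough to treat $\bar\Sigma_t$.

Take $\underline p<q<q'<\bar p$. The modified $i$-th term is a continuous function of $(t,X_i(t))\in(0,\infty)\times[0,1]$, and is bounded by $CX_i(t)^{1+q'}$ locally uniformly in $t$. As $X_i(t)\le1/i$, the terms with $i>I$ contribute at most $CI^{q-q'}\ee^{-t\Phi(q)}$ in $L^1$. Hence $\bar\Sigma_t$ is continuous in probability, and
\[
\phi(t)=\E[\Gamma\ee^{\ii\theta\bar\Sigma_t}]-\E[\Gamma\ee^{-D_\infty\Psi_f(\theta)}]
\]
is continuous on $(0,\infty)$.

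We conclude by the Croft--Kingman argument \cite{Kin}. For $\varepsilon>0$, the closed sets
\[
F_m=\{\delta\in[1,2]:|\phi(n\delta)|\le\varepsilon\text{ for all }n\ge m\}
\]
cover $[1,2]$ up to countably many points. By Baire's theorem, some $F_m$ contains an open interval $J$. The set $\bigcup_{n\ge m}nJ$ contains a half-line, on which $|\phi|\le\varepsilon$.
\end{proof}

\section{Proofs of Theorems \ref{thm:cauchy} and \ref{thm:gen}}\label{sec:proofs}

In this section $(V(u))$ is any branching random walk satisfying (B1)--(B3). We put
\[
N=N_n=\sqrt{n\E S_1^2},\qquad \varkappa=\frac{\E S_1^3}{\E S_1^2},\qquad G_n(f)=N\sum_{|u|=n}\ee^{-V(u)}f\Big(\frac{V(u)}N\Big),
\]
and define $\Sigma_n(f)$ and $\Psi_f$ by \eqref{Sigma} and \eqref{Psi}, with $\mu=c_*+1-\gamma$.

\begin{theorem}\label{thm:brw}
Assume (B1)--(B3) and let $f\in\mathcal T$. For every $\theta\in\R$ and every bounded random variable $\Gamma$,
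\[
\lim_{n\to\infty}\E\big[\Gamma\,\ee^{\ii\theta\Sigma_n(f)}\big]=\E\big[\Gamma\,\ee^{-D_\infty\Psi_f(\theta)}\big].
\]
\end{theorem}

Throughout, $n$ is large, and $C$ is a constant which does not depend on $n$ and may change from line to line. We measure positions from the level $\log N$, and write
\[
U(u)=V(u)-\log N,\qquad Y_k=\sum_{|u|=k}U(u)\ee^{-U(u)},\qquad Y_\infty=ND_\infty .
\]
Note that $\sum_{|u|=k}\ee^{-U(u)}=NW_k$. For fixed $r>0$,
\begin{equation}\label{first}
NW_{\lfloor rn\rfloor}\to D_\infty\,\nn[r,\infty)\qquad\text{and}\qquad\min_{|u|=\lfloor rn\rfloor}U(u)\to\infty\qquad\text{in probability.}
\end{equation}
The first statement is \eqref{SH}. For the second, \eqref{globalmin}, \eqref{mto} and \eqref{A2} with $y=-a$ bound the probability that the minimum is at most $x$ by $\ee^{-a}+C_{a,r,x}N(\log N)^2n^{-3/2}$.

The proof combines three propositions. The first describes the increments of $Y$. It is a version of results of \cite{BIM,HRS}. We prove it because \cite{HRS} assumes finitely many children and an exponential moment.

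\begin{proposition}\label{prop:incr}
Let $0<r_0<\dots<r_J<r_{J+1}=\infty$ and $k_j=\lfloor r_jn\rfloor$, with $k_{J+1}=\infty$. For real $\theta_0,\dots,\theta_J$ and bounded $\Gamma$,
\[
\E\Big[\Gamma\exp\Big(\ii\sum_{j=0}^J\theta_j(Y_{k_{j+1}}-Y_{k_j})\Big)\Big]\longrightarrow\E\Big[\Gamma\exp\Big(-D_\infty\sum_{j=0}^J\psi(\theta_j)\,\nn[r_j,r_{j+1})\Big)\Big].
\]
\end{proposition}

The second provides the martingale. Fix $f\in\mathcal T$, with exponent $\beta$, and set
\[
f^*(y)=yf'(y)-f(y),\qquad\lambda=\lambda_f,\qquad\zeta=\frac\varkappa6\lambda_{f^*},
\]
with $\lambda(0)=\zeta(0)=0$. Errors will be measured by
\[
\cE_n(x)=\min\Big(1+|x|,\ \frac{(1+|x|)^3}n\Big).
\]

\begin{proposition}\label{prop:harm}
There are numbers
\[
\rho_n=\rho(f)+\rho(f')\frac{\log N}N+o\Big(\frac1N\Big),\qquad b_n=-\zeta(1)+o(1),
\]
and measurable functions $H_n(k,\cdot)$ on $\R$, $0\le k\le n$, such that $H_n(k,x)=\E H_n(k+1,x+S_1)$ for $k<n$ and the following hold.
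\begin{itemize}
\item[(i)] For $x>0$, $\ \big|H_n(n,x)+\rho_nx+b_n-Nf\big(\frac{x+\log N}N\big)\big|\le CNx^{-2}w(x/N)$.
\item[(ii)] For $k\le n$, $\ |H_n(k,x)|\le C\big(\frac n{n-k+1}\big)^{(1+\beta)/2}(1+|x|)$.
\item[(iii)] For $k\le n/2$, $\ |H_n(k,x)|\le C\frac kn(1+|x|)+C\cE_n(x)$.
\item[(iv)] For each $r<1$ there are $C_r<\infty$ and $\eta_n\to0$ such that, for $k\le rn$,
\[
|H_n(k,x)-\lambda(k/n)x-\zeta(k/n)|\le\eta_n(1+|x|)+C_r\cE_n(x).
\]
\end{itemize}
\end{proposition}

The third is the concentration estimate. Given measurable functions $g_{n,k}$, $0\le k<n$, of at most linear growth, define for $|u|=k$
\[
\Delta_u=\sum_{v\text{ child of }u}\ee^{-U(v)}g_{n,k}(U(v))-\ee^{-U(u)}\,\E[g_{n,k}(x+S_1)]\big|_{x=U(u)},
\]
and let $\cN_n=\sum_{|u|<n}\Delta_u$.

\begin{proposition}\label{prop:conc}
Fix $\vartheta\in(0,1)$ and let $\omega_n(k)=\big(\frac{k+1}n\big)^{3/4}\big(\frac n{n-k}\big)^{\vartheta}$. Suppose that, for some $\varepsilon\in(0,1)$ and $R<\infty$, and all large $n$,
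\begin{equation}\label{hyp}
|g_{n,k}(x)|\le\varepsilon\,\omega_n(k)(1+|x|)+R\,\cE_n(x),\qquad 0\le k<n,\ x\in\R .
\end{equation}
Then, for every $a>0$,
\[
\limsup_{n\to\infty}\E\big[|\cN_n|\wedge1\big]\le C(1+a)\ee^{-a}+C_a\sqrt\varepsilon ,
\]
where $C$ does not depend on $a$, and neither $C$ nor $C_a$ depends on $\varepsilon$, $R$ or the $g_{n,k}$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:brw}]
Let $\cM_k=\sum_{|u|=k}\ee^{-U(u)}H_n(k,U(u))$. By (iii),
\[
|\cM_0|\le CN\cE_n(\log N)\to0 .
\]
To compare $\cM_n$ with $NG_n(f)=\sum_{|u|=n}\ee^{-U(u)}Nf((U(u)+\log N)/N)$, we sum the error in (i). Write $\underline S_n=\min_{i\le n}S_i$. By \eqref{mto}, \eqref{A1} and \eqref{A2} with $y=-a$,
\begin{multline*}
\E\sum_{|u|=n}\ee^{-U(u)}\frac{N\,w(U(u)/N)}{U(u)^2}\1_{\{U(u)\ge1,\ \min_iV(u_i)\ge-a\}}\\
\le C_aN^2\sum_{1\le j\le N}\frac{j+\log N}{N^3}\,\frac{(N/j)^\beta}{j^2}+2\,\P(\underline S_n\ge-a)\le C_aN^{\beta-1}\log N .
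\end{multline*}
With \eqref{globalmin} and \eqref{first}, this gives $NG_n(f)=\cM_n+\rho_nY_n+b_nNW_n+o_\P(1)$. Both $Y_\infty-Y_n$ and $NW_n$ are tight, and $\rho(f)=-\lambda(1)$. The expansions of $\rho_n$ and $b_n$ therefore yield
\begin{equation}\label{step1}
\Sigma_n(f)=\cM_n-\cM_0+\lambda(1)(Y_\infty-Y_n)-\zeta(1)NW_n+o_\P(1).
\end{equation}

Take $0<r_0<\dots<r_J<1$ with $r_0<\frac12<r_J$. Put $k_j=\lfloor r_jn\rfloor$ and
\[
g_{n,k}(x)=H_n(k+1,x)-\sum_{j<J}\1_{\{k_j\le k<k_{j+1}\}}\big(\lambda(r_j)x+\zeta(r_j)\big).
\]
Since $\E S_1=0$, the sum defining $\cN_n$ telescopes, and
\begin{equation}\label{step2}
\cM_n-\cM_0=\cN_n+\sum_{j<J}\Big[\lambda(r_j)(Y_{k_{j+1}}-Y_{k_j})+\zeta(r_j)N(W_{k_{j+1}}-W_{k_j})\Big].
\end{equation}
Fix $\vartheta\in(\frac{1+\beta}2,1)$ and $\varepsilon\in(0,1)$. We choose the partition so that \eqref{hyp} holds.
\begin{itemize}
\item For $k<k_0$, (iii) gives $|g_{n,k}(x)|\le Cr_0^{1/4}\omega_n(k)(1+|x|)+C\cE_n(x)$. We take $r_0$ small.
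\item For $k\ge k_J$, (ii) gives $|g_{n,k}(x)|\le C(1-r_J+1/n)^{\vartheta-(1+\beta)/2}\omega_n(k)(1+|x|)$. We take $r_J$ close to $1$.
\item For $k_0\le k<k_J$ we have $\omega_n(k)\ge r_0^{3/4}$. By (iv) and the continuity of $\lambda$ and $\zeta$ on $[r_0,r_J]$, it now suffices to take the mesh small.
\end{itemize}

Insert \eqref{step2} into \eqref{step1}, and apply Proposition \ref{prop:incr} (with the additional point $r=1$), \eqref{first} and Proposition \ref{prop:conc}. We obtain
\begin{equation}\label{step3}
\limsup_{n\to\infty}\Big|\E[\Gamma\ee^{\ii\theta\Sigma_n(f)}]-\E[\Gamma\ee^{-D_\infty I}]\Big|\le\|\Gamma\|_\infty(2+|\theta|)\big(C(1+a)\ee^{-a}+C_a\sqrt\varepsilon\big),
\end{equation}
where, with $F(r)=\psi(\theta\lambda(r))+\ii\theta\zeta(r)$,
\[
I=\sum_{j<J}F(r_j)\,\nn[r_j,r_{j+1})+F(1)\,\nn[1,\infty).
\]
The function $F$ has non-negative real part, is continuous on $(0,1)$ and is constant on $[1,\infty)$. By Lemma \ref{lem:ident} it is $\nn$-integrable, and $\int\zeta\,d\nn=-\frac\varkappa6\rho((f^*)')$. Since $(f^*)'(y)=yf''(y)$, this means that $\int F\,d\nn=\Psi_f(\theta)$. The choices above can therefore be made so that also $|I-\Psi_f(\theta)|\le\varepsilon$. Let $\varepsilon\to0$ and then $a\to\infty$ in \eqref{step3}.
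\end{proof}

\begin{proof}[Proofs of Theorems \ref{thm:cauchy} and \ref{thm:gen}]
Theorem \ref{thm:gen} follows from Theorem \ref{thm:brw} and Lemmas \ref{lem:skel} and \ref{lem:cont}.

Now take $f=1$ on $(0,\infty)$. Then $\lambda_f=\sqrt{2/\pi}\,g$, where $g(r)=(1-r)^{-1/2}-1$ on $(0,1)$ and $g=-1$ on $[1,\infty)$. The substitution $z=(1-\sqrt{1-r})/\sqrt r$ maps $(0,1)$ onto itself, with $g(r)r^{-3/2}dr=2\,dz$ and $g(r)=2z^2/(1-z^2)$. Hence
\[
\int_0^\infty\frac{g\,dr}{r^{3/2}}=0,\qquad\int_0^\infty\frac{|g|\,dr}{r^{3/2}}=4,\qquad\int_0^\infty\frac{g\log|g|\,dr}{r^{3/2}}=2\int_0^1\log\frac{2z^2}{1-z^2}\,dz=-2\log2 .
\]
It follows that
\begin{equation}\label{Psi1}
\Psi_1(\theta)=2|\theta|-\ii\theta\,\frac{2\log2}\pi .
\end{equation}
So $\Sigma_t(1)$ converges in law to $2D_\infty(\mathsf C+\pi^{-1}\log2)$, jointly with any fixed random variable. When $W(t,\bar p)<1$, all the $V_i(t)$ are positive, and $\Sigma_t(1)$ is $(1+\bar p)^2\sigma^2$ times the left side in Theorem \ref{thm:cauchy}.
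\end{proof}

\subsection{Increments of the derivative martingale}

\begin{proof}[Proof of Proposition \ref{prop:incr}]
The first step follows \cite{MP1,BIM}. For $\theta>0$,
\[
\E\,\ee^{\ii\theta D_\infty}-1=\ii\theta\,\E[D_\infty;\theta D_\infty\le1]+\E\big[\ee^{\ii\theta D_\infty}-1-\ii\theta D_\infty\1_{\{\theta D_\infty\le1\}}\big].
\]
By \eqref{tail}, as $\theta\downarrow0$ the last term divided by $\theta$ tends to
\[
\int_0^\infty(\ee^{\ii z}-1-\ii z\1_{\{z\le1\}})\,z^{-2}dz=-\frac\pi2+\ii(1-\gamma).
\]
Using \eqref{tail} again, and conjugation for $\theta<0$, we get $\E\,\ee^{\ii\theta D_\infty}=\exp(-\psi(\theta)+o(|\theta|))$ as $\theta\to0$. Since $\psi(\theta\ee^{-x})=\ee^{-x}(\psi(\theta)-\ii\theta x)$, for fixed $\theta$ we have
\[
\E\exp\big(\ii\theta\ee^{-x}(D_\infty-x)\big)=\exp\big(-\ee^{-x}(\psi(\theta)+o(1))\big),\qquad x\to\infty .
\]
By \eqref{fixed}, $Y_\infty-Y_k=\sum_{|u|=k}\ee^{-U(u)}(D_\infty^{(u)}-U(u))$. For $k=\lfloor rn\rfloor$, \eqref{first} now gives
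\[
\E\big[\ee^{\ii\theta(Y_\infty-Y_k)}\,\big|\,\F_k\big]\longrightarrow\phi_r:=\exp\big(-D_\infty\psi(\theta)\,\nn[r,\infty)\big)
\]
in probability, and hence in $L^1$.

Let $r'>r$ and $k'=\lfloor r'n\rfloor$. Both $\E[\ee^{\ii\theta(Y_\infty-Y_{k'})}|\F_{k'}]$ and $\E[\phi_{r'}|\F_k]$ tend to $\phi_{r'}$ in $L^1$. Conditioning first on $\F_{k'}$, we deduce that
\[
\E\big[\ee^{\ii\theta(Y_\infty-Y_k)}\,\big|\,\F_k\big]-\E\big[\ee^{\ii\theta(Y_{k'}-Y_k)}\,\big|\,\F_k\big]\,\E[\phi_{r'}|\F_k]\longrightarrow0\quad\text{in }L^1 .
\]
As $\phi_{r'}\ne0$, it follows that, for $0<r<r'\le\infty$,
\begin{equation}\label{oneincr}
\E\big[\ee^{\ii\theta(Y_{k'}-Y_k)}\,\big|\,\F_k\big]\longrightarrow\exp\big(-D_\infty\psi(\theta)\,\nn[r,r')\big)\quad\text{in }L^1 .
\end{equation}

We may assume that $\Gamma$ is $\F_\infty$-measurable. Replacing it by $\E[\Gamma|\F_{k_J}]$ then costs $o(1)$. Condition on $\F_{k_J}$ and use \eqref{oneincr}. Up to $o(1)$, this removes the last increment and multiplies $\Gamma$ by the corresponding limit, which is bounded. Repeating the operation for $j=J-1,\dots,0$ proves the proposition.
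\end{proof}

\subsection{Construction of the martingale}

\begin{proof}[Proof of Proposition \ref{prop:harm}]
By (B1),
\[
\log\E\,\ee^{\ii\theta S_1}=-\tfrac12\theta^2\E S_1^2-\tfrac{\ii}6\theta^3\E S_1^3+o(|\theta|^3),\qquad\theta\to0.
\]
Fix $\theta_0>0$ small. For $0<\xi\le\theta_0N$, define real numbers $A_n(\xi)$ and $B_n(\xi)$ by
\[
n\log\E\,\ee^{\ii\xi S_1/N}=-A_n(\xi)+\ii\frac\xi NB_n(\xi).
\]
Then
\begin{equation}\label{AB}
\frac{\xi^2}4\le A_n(\xi)\le\xi^2,\qquad N\Big|A_n(\xi)-\frac{\xi^2}2\Big|\le C\xi^3,\qquad|B_n(\xi)|\le C\xi^2,
\end{equation}
and, for fixed $\xi$,
\begin{equation}\label{ABlim}
N\Big(A_n(\xi)-\frac{\xi^2}2\Big)\to0,\qquad B_n(\xi)\to-\frac\varkappa6\xi^2 .
\end{equation}

Let $\epsilon_n=(\log N)/N$ and write $f(y+\epsilon_n)=\alpha y+f_n(y)$ for $y>0$. Thus $f_n(y)=\alpha\epsilon_n+f_0(y+\epsilon_n)$. We have $f_n\to f_0$ pointwise, and $\sup_n\|f_n\|_\beta<\infty$ because $w(y+\epsilon_n)\le2w(y)$. Let $\chi$ be smooth and even, with values in $[0,1]$, equal to $1$ near $0$ and supported in $[-\theta_0,\theta_0]$. In the notation of Lemma \ref{lem:fourier}, put
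\[
m_n(\xi)=\chi(\xi/N)\,m_{f_n}(\xi).
\]
That lemma gives $|m_n|\le Cw$ and $m_n\to m_{f_0}$ pointwise. Define
\[
h_n(n,x)=\alpha x+\int_0^\infty\frac N\xi\sin\Big(\frac{\xi x}N\Big)m_n(\xi)\,d\xi,\qquad h_n(k,x)=\E\,h_n(n,x+S_{n-k}).
\]
With $s=1-k/n$, Fubini's theorem gives
\begin{equation}\label{hn}
h_n(k,x)=\alpha x+\int_0^\infty\ee^{-sA_n(\xi)}\,\frac N\xi\sin\Big(\frac\xi N\big(x+sB_n(\xi)\big)\Big)m_n(\xi)\,d\xi .
\end{equation}
Replacing the sine by its argument turns the right side into $\ell_n(s)x+c_n(s)$, where
\[
\ell_n(s)=\alpha+\int_0^\infty\ee^{-sA_n}m_n\,d\xi,\qquad c_n(s)=\int_0^\infty\ee^{-sA_n}sB_n\,m_n\,d\xi .
\]
We set
\[
\rho_n=\ell_n(1),\qquad b_n=c_n(1),\qquad H_n(k,x)=h_n(k,x)-\rho_nx-b_n .
\]
Then $H_n(k,x)=\E H_n(k+1,x+S_1)$, and (i) is \eqref{smooth} for $g=f_n$ and $y=x/N$.

\smallskip
\emph{Proof of (ii).} By \eqref{AB}, the integrand in \eqref{hn} is at most $C(1+|x|)\ee^{-s\xi^2/8}w(\xi)$ in absolute value. Moreover
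\[
\int_0^{\theta_0N}\ee^{-s\xi^2/8}w(\xi)\,d\xi\le C(s+1/n)^{-(1+\beta)/2},\qquad 0\le s\le1.
\]
The same estimates show that $\rho_n$ and $b_n$ are bounded, and (ii) follows.

\smallskip
\emph{Proof of (iii) and (iv).} Fix $s_0\in(0,1)$. We have $|\frac N\xi\sin\frac{\xi z}N-z|\le2|z|\min(1,\xi^2z^2/N^2)$. For $z=x+sB_n(\xi)$, this is at most $C(1+\xi^2)^4\cE_n(x)$. Hence
\begin{equation}\label{affine}
|h_n(k,x)-\ell_n(s)x-c_n(s)|\le C_{s_0}\cE_n(x),\qquad s\ge s_0 .
\end{equation}
By \eqref{AB}, the functions $\ell_n$ and $c_n$ are Lipschitz on $[s_0,1]$, uniformly in $n$. This gives (iii). By \eqref{ABlim}, dominated convergence and \eqref{gauss},
\[
\ell_n(s)\to\alpha+\int_0^\infty\ee^{-s\xi^2/2}m_{f_0}\,d\xi=\ell_f(s),\qquad c_n(s)\to\frac\varkappa3s\,\ell_f'(s)=\frac\varkappa6\ell_{f^*}(s).
\]
The last equality comes from differentiating the definition of $\ell_f$. The Lipschitz bound makes both limits uniform on $[s_0,1]$. With \eqref{affine}, this gives (iv), and also $b_n\to-\zeta(1)$.

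\smallskip
\emph{Expansion of $\rho_n$.} By \eqref{gauss}, and then by \eqref{AB}, \eqref{ABlim} and dominated convergence,
\[
N\big(\rho_n-\rho(f(\cdot+\epsilon_n))\big)=\int_0^\infty N\big(\ee^{-A_n(\xi)}\chi(\xi/N)-\ee^{-\xi^2/2}\big)m_{f_n}(\xi)\,d\xi\longrightarrow0 .
\]
Finally, $|f(y+\epsilon_n)-f(y)-\epsilon_nf'(y)|\le Cw(y)\min(\epsilon_n/y,\epsilon_n^2/y^2)$. Integrating gives
\[
\rho(f(\cdot+\epsilon_n))=\rho(f)+\epsilon_n\rho(f')+O(\epsilon_n^{2-\beta}),
\]
and the error is $o(1/N)$ because $\beta<1$.
\end{proof}

\subsection{Truncated moments and concentration}

Let $\Lambda(x)=x^2\wedge|x|$. This function increases on $[0,\infty)$, and $\Lambda(cx)\le(c\vee c^2)\Lambda(x)$ for $c>0$. In particular $\Lambda(x+y+z)\le9(\Lambda(x)+\Lambda(y)+\Lambda(z))$. Put
\[
\Xi=1+W_1,\qquad\widetilde\Xi=1+\sum_{|v|=1}(1+|V(v)|)\ee^{-V(v)},\qquad\widehat\Xi_n=\sum_{|v|=1}\cE_n(V(v))\ee^{-V(v)} .
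\]
The negative parts satisfy $\sum_{|v|=1}V(v)_-\ee^{-V(v)}\le W_1\log_+W_1$. So (B1) and (B2) give
\begin{equation}\label{mom}
\E\big[\Xi\log^3\Xi+\widetilde\Xi\log^2\widetilde\Xi\big]<\infty,\qquad\widehat\Xi_n\le\widetilde\Xi,\qquad\E\,\widehat\Xi_n\le C/n .
\end{equation}

\begin{lemma}\label{lem:sum}
For all $d\ge1$,
\[
\sum_{j\ge0}(1+j)\ee^j\,\E\,\Lambda\Big(d\,\ee^{-j}\big((1+j)\Xi+\widetilde\Xi\big)\Big)\le Cd(1+\log d)^3 .
\]
\end{lemma}

\begin{proof}
Let $y\ge1$ and $p\in\{0,1\}$. Use $\Lambda(z)\le z$ for $j\le2\log y$, and $\Lambda(z)\le z^2$ otherwise. This gives
\[
\sum_{j\ge0}(1+j)\ee^j\Lambda\big(\ee^{-j}(1+j)^py\big)\le Cy(1+\log y)^{2+p}.
\]
Apply this with $(y,p)=(d\,\Xi,1)$ and $(d\,\widetilde\Xi,0)$, and use \eqref{mom}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:conc}]
\emph{Step 1: a barrier.} For $0\le k<n$, let $l_k=\log(n/(k+1))$. Call a particle $u$ with $|u|<n$ \emph{good} if
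\[
V(u_i)\ge-a\quad\text{and}\quad U(u_i)\ge-a-l_i\qquad\text{for all }i\le|u|.
\]
We claim that
\begin{equation}\label{allgood}
\P(\text{some $u$ with $|u|<n$ is not good})\le C(1+a)\ee^{-a}.
\end{equation}
The first constraint is handled by \eqref{globalmin}. For the second, let $m\le n$ be a power of $2$, and define $y$ by $\ee^y=2\ee^{-a}Nm/n$. A violation in a generation $i$ with $m\le i+1<2m$ requires a position below $y$. Count the particles which are the first on their ancestral line, from generation $m-1$ onwards, to lie below $y$, and whose ancestral line stays in $[-a,\infty)$. By \eqref{mto} and \eqref{A1}, their expected number is at most
\[
\ee^y\,\P(\underline S_{m-1}\ge-a)\le C(1+a)\ee^{-a}\sqrt{m/n}.
\]
Summing over $m$ proves \eqref{allgood}.

We need two bounds on the number of good particles. For $k/2\le i\le k$ we have $l_i\le l_k+\log2$. So \eqref{mto} and \eqref{A2}, with $y=\log N-a-l_k-\log2$, give for $j\ge0$
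\begin{equation}\label{count1}
\E\,\#\{u\text{ good}:|u|=k,\ U(u)+a+l_k\in[j,j+1)\}\le\frac{C_a(1+j)\ee^j}{\sqrt{n(k+1)}} .
\end{equation}
Next, \eqref{mto} and \eqref{A3} give, for $j\in\mathbb Z$,
\begin{equation}\label{count2}
\E\,\#\{u\text{ good}:U(u)\in[j,j+1)\}\le C_aN\ee^j\,\1_{\{j\ge-j_n\}},\qquad j_n=\log N+a+1 .
\end{equation}

\emph{Step 2: reduction to a first moment.} Given $\F_k$, the $\Delta_u$ with $|u|=k$ are independent and centred, and it is known which of these $u$ are good. Split $\Delta_u$ into $\Delta_u\1_{\{|\Delta_u|\le1\}}$ and $\Delta_u\1_{\{|\Delta_u|>1\}}$, and centre each part given $\F_{|u|}$. The first parts are orthogonal in $L^2$, and we bound the second parts in $L^1$. This gives
\begin{equation}\label{Q}
\E\Big|\sum_{u\text{ good}}\Delta_u\Big|\le\sqrt Q+2Q,\qquad Q=\E\sum_{u\text{ good}}\Lambda(\Delta_u).
\end{equation}
By \eqref{allgood} and \eqref{Q}, it is enough to prove that $\limsup_nQ\le C_a\varepsilon$.

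We have $\cE_n(x+y)\le8(\cE_n(x)+\cE_n(y))$ and $\E\,\widehat\Xi_n\le C\cE_n(x)$. If $|u|=k$ and $U(u)=x$, then \eqref{hyp} implies
\[
|\Delta_u|\le C\varepsilon\,\omega_n(k)\ee^{-x}\big((1+|x|)\Xi+\widetilde\Xi\big)+CR\,\ee^{-x}\cE_n(x)\,\Xi+CR\,\ee^{-x}\,\widehat\Xi_n .
\]
Here $(\Xi,\widetilde\Xi,\widehat\Xi_n)$ is computed from the displacements of the children of $u$, and is independent of $\F_k$. Thus $Q\le9(Q_1+Q_2+Q_3)$, where $Q_i$ is defined like $Q$ with the $i$-th term in place of $\Delta_u$.

\smallskip
\emph{Step 3: $Q_1\le C_a\varepsilon$.} If $x+a+l_k\in[j,j+1)$, then $\ee^{-x}\le\ee^{a-j}n/(k+1)$ and $1+|x|\le C_a(1+l_k)(1+j)$. The first term is then at most $C_a\varepsilon\,d_k\ee^{-j}((1+j)\Xi+\widetilde\Xi)$, where
\[
d_k=\Big(\frac n{k+1}\Big)^{1/4}\Big(\frac n{n-k}\Big)^\vartheta(1+l_k)\ge1 .
\]
By \eqref{count1} and Lemma \ref{lem:sum},
\[
Q_1\le C_a\varepsilon\sum_{k<n}\frac{d_k(1+\log d_k)^3}{\sqrt{n(k+1)}}\le C_a\varepsilon .
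\]
The sum is bounded because $r^{-3/4}(1-r)^{-\vartheta}$ remains integrable on $(0,1)$ after multiplication by powers of $|\log r|$ and $|\log(1-r)|$.

\smallskip
\emph{Step 4: $Q_2\to0$.} By \eqref{count2},
\[
Q_2\le C_{a,R}\,N\sum_{j\ge-j_n}\ee^j\,\E\,\Lambda\big(\ee^{-j}\cE_n(j)\,\Xi\big).
\]
Since $\Lambda(z)\le|z|$, the terms with $j<0$ contribute $O(Nj_n^4/n)=o(1)$. The others contribute at most
\[
C_{a,R}\sum_{j\ge0}\min\Big(\frac N{1+j},\frac{N(1+j)}n\Big)\,(1+j)\ee^j\,\E\,\Lambda\big(\ee^{-j}(1+j)\Xi\big).
\]
The minimum is at most $N/\sqrt n$, which is constant, and it tends to $0$ for each $j$. By Lemma \ref{lem:sum} and dominated convergence, the sum tends to $0$.

\smallskip
\emph{Step 5: $Q_3\to0$.} We use \eqref{count2} again, with $\Lambda(z)\le|z|$ for $j\le\log\widetilde\Xi$ and $\Lambda(z)\le z^2$ otherwise:
\[
Q_3\le C_{a,R}\,N\sum_{j\ge-j_n}\ee^j\,\E\,\Lambda(\ee^{-j}\widehat\Xi_n)\le C_{a,R}\,N\,\E\big[\widehat\Xi_n(j_n+\log\widetilde\Xi)\big].
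\]
By \eqref{mom}, $Nj_n\E\,\widehat\Xi_n\to0$ and, for every $\eta>0$,
\[
N\,\E\big[\widehat\Xi_n\log\widetilde\Xi\big]\le C\eta+\eta^{-1}\E\big[\widetilde\Xi\log^2\widetilde\Xi;\ \log\widetilde\Xi>\eta N\big].
\]
Let $n\to\infty$ and then $\eta\to0$.
\end{proof}

\section{Branching random walk and branching Brownian motion}\label{sec:other}

\subsection{Branching random walk}

Theorem \ref{thm:brw} and \eqref{Psi1} give the second order term in the theorem of A\"id\'ekon and Shi.

\begin{theorem}
Assume (B1)--(B3) and let $\varsigma^2=\E S_1^2$. Then
\[
\sqrt n\left(\sqrt n\,W_n-\sqrt{\frac2{\pi\varsigma^2}}\,D_\infty\right)\longrightarrow\frac{2D_\infty}{\varsigma^2}\left(\mathsf C+\frac{\log2}\pi\right)\qquad\text{in law},
\]
where $\mathsf C$ is a standard Cauchy variable independent of the branching random walk.
\end{theorem}

Condition (B3) was used only through \eqref{tail}. No Cram\'er condition on $S_1$ is needed, because the Fourier transforms in Proposition \ref{prop:harm} are cut off near the origin.

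\subsection{Branching Brownian motion}

Consider particles which move as Brownian motions with unit variance and unit drift. At rate $1/(2(\E L-1))$, each is replaced by a random number of children distributed as $L$, where $1<\E L<\infty$. Let $V_i(t)$ be the positions at time $t$. Put $N_t=\sqrt t$, $\varkappa=0$ and $D_\infty=\lim_t\sum_iV_i(t)\ee^{-V_i(t)}$, and define $\Sigma_t$ and $\Psi_f$ as in Section \ref{sec:main}.

\begin{theorem}\label{thm:bbm}
If $\E[L\log_+^3L]<\infty$, then \eqref{conv} holds for every $f\in\mathcal T$. In particular,
\[
\sqrt t\Big(\sqrt t\sum_i\ee^{-V_i(t)}-\sqrt{2/\pi}\,D_\infty\Big)\longrightarrow2D_\infty\Big(\mathsf C+\frac{\log2}\pi\Big)\qquad\text{in law}.
\]
\end{theorem}

\begin{proof}
For the $\delta$-skeleton, $S_1$ is a centred Gaussian variable of variance $\delta$, so (B1) and (B3) hold. Let $P$ be the number of particles at time $\delta$, and let $\phi(x)=x\log_+^3x$, which is convex. The assumption implies $\E\phi(P)<\infty$; see \cite[Section III.6]{AN}. Given the genealogy, each $V_i(\delta)$ is distributed as a Gaussian variable $G$ with mean and variance $\delta$. By Jensen's inequality, with $G$ independent of $P$,
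\[
\E\,\phi(W_1+\widetilde W_1)\le\E\,\phi\big(P(1+|G|)\ee^{-G}\big)<\infty .
\]
So (B2) holds, and Theorem \ref{thm:brw} applies to every skeleton. The variable $\bar\Sigma_t$ of Lemma \ref{lem:cont} is continuous in probability, since the population is finite and almost surely does not branch at a given time. The last paragraph of the proof of that lemma completes the argument.
\end{proof}

\begin{remark}
For test functions in $\mathcal T$, this proves the sufficiency of the moment condition proposed in \cite{MP2}. Under $\E L^2<\infty$, the theorem of \cite{MP2} also covers several times at once and test functions of exponential growth, which we have not treated.

For $\varkappa=0$, the exponent \eqref{Psi} agrees with the characteristic function of the stable integral in \cite[Theorem 1.2]{MP2}, with $F(y)=f(y)/y$. The corollary for the additive martingale in the February 2026 version of that paper displays the location parameter with the opposite sign. Direct evaluation of the integral gives \eqref{Psi1}.
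\end{remark}

\appendix
\section{Appendix: Technical box}

\subsection{Three inequalities for random walks}

The following estimates are standard; see \cite{Aid,AS}. The use of the potential kernel bound \eqref{A3} in the Seneta--Heyde problem is due to \cite{BM}.

\begin{lemma}
Let $S$ be a centred random walk with finite positive variance, started from $0$, and let $\underline S_k=\min_{i\le k}S_i$. There is $C$ such that, for all $k\ge0$, $a,z\ge0$ and $y\in\R$,
\begin{align}
\P(\underline S_k\ge-a)&\le\frac{C(1+a)}{(k+1)^{1/2}},\label{A1}\\
\P\Big(\underline S_k\ge-a,\ \min_{k/2\le i\le k}S_i\ge y,\ S_k-y\in[z,z+1]\Big)&\le\frac{C(1+a)(1+z)}{(k+1)^{3/2}},\label{A2}\\
\sum_{i\ge0}\P\big(\underline S_i\ge-a,\ S_i\in[y,y+1]\big)&\le C(1+a).\label{A3}
\end{align}
\end{lemma}

\begin{proof}
Inequality \eqref{A1} is due to Kozlov \cite{Koz}.

For \eqref{A2} we may assume that $k\ge4$. Put $m=\lfloor k/4\rfloor$. The event implies that $\underline S_m\ge-a$ and that $\min_{i\le m}(S_{k-i}-S_k)\ge-z-1$. These two events depend on the first $m$ and the last $m$ steps respectively, and \eqref{A1}, for $S$ and for $-S$, bounds their probabilities. Given those $2m$ steps, the sum of the other steps must lie in a prescribed interval of length $1$. By the Kolmogorov--Rogozin inequality, this has probability at most $Ck^{-1/2}$.

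For \eqref{A3}, decompose the path at the first time it attains its minimum, and use duality. The sum equals
\[
\int_{[0,a]}\mathcal U^+([y+x,y+x+1])\,\mathcal U^-(dx),
\]
where $\mathcal U^-$ and $\mathcal U^+$ are the renewal measures of the strict descending and weak ascending ladder heights. A renewal measure gives uniformly bounded mass to intervals of length $1$.
\end{proof}

\subsection{Two lemmas on test functions}

We write $\tilde g$ for the odd extension of a function $g$ on $(0,\infty)$. For an even Schwartz function $K$, we write $\widehat K(\xi)=\int K(z)\cos(\xi z)\,dz$. Note that $w(xy)\le w(x)w(y)$ and $w(1/x)=w(x)$.

\begin{lemma}\label{lem:fourier}
Let $\|g\|_\beta<\infty$. There is a function $m_g$ on $(0,\infty)$, with $|m_g|\le C\|g\|_\beta\,w$, such that for every even Schwartz function $K$
\begin{equation}\label{repr}
(\tilde g*K)(y)=\int_0^\infty\frac{\sin\xi y}\xi\,\widehat K(\xi)\,m_g(\xi)\,d\xi,\qquad y\in\R .
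\end{equation}
If $g_n\to g$ pointwise and $\sup_n\|g_n\|_\beta<\infty$, then $m_{g_n}\to m_g$ pointwise. Furthermore,
\begin{equation}\label{gauss}
\ell_g(s)=\int_0^\infty\ee^{-s\xi^2/2}m_g(\xi)\,d\xi,\qquad s>0.
\end{equation}
If $\chi$ is smooth, even and compactly supported, with $\chi(0)=1$, then for all $y,N>0$
\begin{equation}\label{smooth}
\Big|\int_0^\infty\frac{\sin\xi y}\xi\,\chi(\xi/N)\,m_g(\xi)\,d\xi-g(y)\Big|\le C_\chi\|g\|_\beta\,\frac{w(y)}{N^2y^2}.
\end{equation}
\end{lemma}

\begin{proof}
We may assume that $\|g\|_\beta\le1$. Choose a smooth $\varphi\ge0$, supported in $[1/2,2]$, with $\sum_{j\in\mathbb Z}\varphi(2^{-j}y)=1$ for $y>0$. Put
\[
g^{[j]}(y)=g(y)\varphi(2^{-j}y),\qquad m^{[j]}(\xi)=\frac{2\xi}\pi\int_0^\infty g^{[j]}(y)\sin(\xi y)\,dy .
\]
Using either $|\sin\xi y|\le\xi y$ or two integrations by parts, we find
\[
|m^{[j]}(\xi)|\le Cw(2^j)\min\big((2^j\xi)^2,(2^j\xi)^{-1}\big)\le Cw(\xi)\,w(2^j\xi)\min\big((2^j\xi)^2,(2^j\xi)^{-1}\big).
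\]
Since $\beta<1$, the sum over $j$ is at most $Cw(\xi)$. Define $m_g=\sum_jm^{[j]}$. Fourier inversion gives \eqref{repr} for each $g^{[j]}$, and we sum over $j$ by dominated convergence. The same bound gives the statement about $g_n$.

For \eqref{gauss}, take for $K$ the centred Gaussian density of variance $s$, and differentiate \eqref{repr} at $y=0$.

For \eqref{smooth}, let $\widehat K=\chi$ and $K_N(z)=NK(Nz)$. By \eqref{repr}, the quantity to bound is
\[
\int\big(\tilde g(y-z)-g(y)\big)K_N(z)\,dz .
\]
On $|z|\le y/2$ we use Taylor's formula. The linear term integrates to zero, and the remainder contributes at most $Cy^{-2}w(y)N^{-2}$. On $|z|>y/2$ we use $|K_N(z)|\le CN^{-2}|z|^{-3}$ and put $z=yt$. This part is at most
\[
CN^{-2}y^{-2}w(y)\int_{|t|>1/2}\big(w(|1-t|)+1\big)|t|^{-3}\,dt,
\]
and the integral is finite.
\end{proof}

The last lemma identifies the constants. A closely related identity appears in \cite{MP2}.

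\begin{lemma}\label{lem:ident}
Let $g\in C^1(0,\infty)$ satisfy $|g(y)|+y|g'(y)|\le C(y+y^{-\beta})$, with $\beta\in(0,1)$. Then $\lambda_g$ is continuous on $(0,1)$, where it satisfies $|\lambda_g(r)|\le Cr(1-r)^{-(1+\beta)/2}$. Moreover
\[
\int_0^\infty\lambda_g\,d\nn=-\rho(g').
\]
\end{lemma}

\begin{proof}
Let $p_y(s)=y\,\ee^{-y^2/2s}/\sqrt{2\pi s^3}$ be the density of the Brownian hitting time of $y$. Then $\ell_g(s)=2\int_0^\infty g(y)p_y(s)\,dy$. This function is smooth on $(0,\infty)$ and is $O(s^{-(1+\beta)/2})$ as $s\to0$, which gives the first two claims.

Since $p_x*p_y=p_{x+y}$ and $\int p_x=1$,
\[
\int_0^\infty\lambda_g(r)\,\frac{p_x(r)}x\,dr=2\int_0^\infty g(y)\,\frac{p_{x+y}(1)-p_y(1)}x\,dy .
\]
As $x\downarrow0$, $p_x(r)/x$ increases to the density of $\nn$. By dominated convergence on both sides and an integration by parts,
\[
\int_0^\infty\lambda_g\,d\nn=2\int_0^\infty g(y)\,\partial_yp_y(1)\,dy=-2\int_0^\infty g'(y)\,p_y(1)\,dy=-\rho(g').\qedhere
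\]
\end{proof}

\end{document}
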